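# Saturation of generation-recombination noise for arbitrary geometry, doping and trap distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that generation-recombination noise saturates at high bias in every two-terminal drift-diffusion device with constant mobilities and permittivity and ideal ohmic contacts. The sample may have any three-dimensional shape, any doping profile, both types of carriers, band-to-band transitions and any number of nonuniform trap levels. The limiting current and voltage spectra are obtained explicitly at every frequency. They depend on the geometry only through the weighting potential of the contacts, and do not depend on the fixed doping. In a bar the error is of order $1/V$, and this order is optimal. Within the model, this establishes the generality of saturation conjectured by Gomila and Reggiani.

---

Random capture and emission of carriers make the conductance of a semiconductor fluctuate. Under bias, the resulting generation-recombination (GR) noise is a standard probe of defects and a limit on the sensitivity of detectors. In the elementary theory, which takes the sample to be locally neutral, its spectral density grows as the square of the current [1,2].

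Gomila and Reggiani [3] showed that this growth stops in a finite sample. Retaining diffusion and space charge, they solved the zero-frequency problem for a homogeneous, one-dimensional, unipolar resistor with one trap level, and found a plateau at high voltage. In view of the simulations of Bonani and Ghione [4], they suggested that saturation is a general property of GR noise. Frequency-dependent formulas for homogeneous samples were later reported by Park and Hong [5]. Related results exist for quasineutral ambipolar transport [6], for depleted layers [7], and for diffusion noise in planar unipolar structures [8,9]. To our knowledge the general question has remained open. In an inhomogeneous bipolar device, neither the stationary state nor its Green function is available in closed form.

Our purpose is to settle this question without computing either of them. We show that the stationary densities are bounded uniformly in the bias, and derive an exact expression for the current in which the large drift term cancels. This gives the plateau at all frequencies, with an error bound. The saturation value of Ref. [3] is a special case.

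We consider a bounded connected Lipschitz domain $\Omega\subset\mathbb R^3$ with two separated contacts of positive area, the cathode and the anode. The temperature $T$, permittivity $\epsilon$ and mobilities $\mu_{n,p}$ are constant, and $D_{n,p}=\mu_{n,p}k_BT/q$. Let $\psi$ be the potential in units of $k_BT/q$, and let $\lambda=q^2/(\epsilon k_BT)$. The transport equations are

$$\partial_t n+\nabla\cdot F_n=U_n,\qquad F_n=-D_n(\nabla n-n\nabla\psi),\tag{1}$$

$$\partial_t p+\nabla\cdot F_p=U_p,\qquad F_p=-D_p(\nabla p+p\nabla\psi),\tag{2}$$

$$\partial_tu_j=U_{nj}-U_{pj},\qquad -\nabla^2\psi=\lambda\rho,\qquad \rho=p-n+N_d+\sum_ju_j.\tag{3}$$

Here $N_d(x)$ is the fixed doping, of either sign. The index $j$ runs over finitely many trap levels of density $N_j(x)$, of which $u_j$ are empty. Acceptor-like traps are included by shifting $N_d$.

The net rates are $U_n=U_0+\sum_jU_{nj}$ and $U_p=U_0+\sum_jU_{pj}$. For each channel $\alpha=0,nj,pj$ we have $U_\alpha=g_\alpha-r_\alpha+\gamma_\alpha$, with

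$$\begin{aligned}
g_0&=G+Bn_i^2,& r_0&=Bnp,\\
g_{nj}&=e_{nj}(N_j-u_j),& r_{nj}&=B_{nj}\,n\,u_j,\\
g_{pj}&=e_{pj}u_j,& r_{pj}&=B_{pj}\,p\,(N_j-u_j).
\end{aligned}\tag{4}$$

The constant $n_i$ is the intrinsic density, $G$ is an optical generation rate, and $B=B_0+B_1n+B_2p$ describes radiative and Auger processes. All coefficients may be arbitrary bounded measurable functions of position, independent of the bias. Apart from $N_d$ they are nonnegative, and $e_{nj}+e_{pj}$ is bounded away from zero.

The Langevin sources have the usual correlations [1,2],

$$\overline{\gamma_\alpha(x,t)\gamma_{\alpha'}(x',t')}=\overline W_\alpha(x)\,\delta_{\alpha\alpha'}\,\delta(x-x')\,\delta(t-t'),\qquad W_\alpha=g_\alpha+r_\alpha,\tag{5}$$

where a bar denotes a stationary average. As in Ref. [3], we keep only GR sources and treat fluctuations to linear order.

The densities have fixed nonnegative values $n_c,p_c$ on the cathode and $n_a,p_a$ on the anode. The potential is $0$ on the cathode and $v+\delta v(t)$ on the anode. Here $v=qV/k_BT\ge1$, the voltage $V$ includes any built-in potential, and $\delta v=q\,\delta V/k_BT$ is a small signal. On the rest of the boundary the normal fluxes and the normal field vanish.

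Let $\varphi$ be the weighting potential: the harmonic function equal to $0$ on the cathode and $1$ on the anode, with zero normal derivative elsewhere. The Shockley–Ramo expression [10] for the total current is

$$I=q\int(F_n-F_p)\cdot\nabla\varphi+C\,\frac{d\,\delta V}{dt},\qquad C=\epsilon\int|\nabla\varphi|^2.\tag{6}$$

Integrals are over $\Omega$, and $\|\cdot\|$ is the $L^2$ norm. Units are fixed once and for all. The letter $c$ denotes constants that depend on the device, but not on the bias, the frequency or the choice of stationary state.

We begin with some inequalities that involve only the geometry. Let $H$ be the space of $H^1$ functions vanishing on the contacts. The equations are understood weakly, with test functions in $H$. In particular, $\int\nabla\varphi\cdot\nabla z=0$ for $z\in H$. We write $\mathcal Gf\in H$ for the solution of $-\nabla^2\mathcal Gf=\lambda f$.

We use Stampacchia's level-set principle [11] in the following form. Suppose that $y\in H^1$ satisfies $y\le k_0$ on the contacts, and let $A_k$ be the volume of $\{y>k\}$. Then

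$$\|\nabla(y-k)_+\|\le QA_k^{1/3}\ \text{ for all }k\ge k_0\quad\Longrightarrow\quad y\le k_0+cQ.\tag{7}$$

Indeed, the embedding $H\subset L^6$ gives $A_{k'}\le cQ^6(k'-k)^{-6}A_k^2$ for $k'>k$. Take $k_i=k_0+d(1-2^{-i})$, with $d$ a large multiple of $Q$. Induction gives $A_{k_i}\le2^{-6i}|\Omega|$.

For $w\in H$ and $f\in L^2$ we also have

$$\Big\|\frac{w\nabla\varphi}{\varphi}\Big\|\le2\|\nabla w\|,\qquad \|\mathcal Gf\|_\infty\le c\|f\|,\qquad \|w\nabla\mathcal Gf\|\le c\|f\|\,\|\nabla w\|.\tag{8}$$

It suffices to take $f$ real and $w$ real and bounded, since the general case follows by truncation. The first bound is Hardy's inequality. It follows by testing $\nabla^2\varphi=0$ with $w^2/(\varphi+t)$ and letting $t\downarrow0$, and it holds equally for $1-\varphi$. For the second, test the equation for $y=\pm\mathcal Gf$ with $(y-k)_+$. The Hölder and Sobolev inequalities give the hypothesis of (7) with $k_0=0$ and $Q=c\|f\|$. For the third, put $y=\mathcal Gf$ and test with $yw^2$:

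$$\|w\nabla y\|^2=\lambda\int fyw^2-2\int yw\,\nabla w\cdot\nabla y\le c\|f\|^2\|\nabla w\|^2+c\|f\|\,\|\nabla w\|\,\|w\nabla y\|.$$

To measure the approach to high bias, we introduce

$$\|w\|_v^2=\|\nabla w\|^2+v\|w\nabla\varphi\|^2,\qquad \beta=e^{-v\varphi/2}+e^{-v(1-\varphi)/2}.\tag{9}$$

Let $\eta=\eta(v)$ be the smallest number, not less than $v^{-1/2}$, such that for all $w\in H$ and $f\in L^2$,

$$\|w\|\le\eta\|w\|_v,\qquad \|\beta\nabla\mathcal Gf\|\le\eta\|f\|,\qquad \|\beta\nabla\varphi\|\le\eta,\qquad \int\beta\le\eta^2.\tag{10}$$

*In every geometry, $\eta\to0$ as $v\to\infty$.* Since $\varphi$ is harmonic and nonconstant, $0<\varphi<1$ in $\Omega$ and $\nabla\varphi\ne0$ almost everywhere. Thus $\beta\to0$ pointwise, with $\beta\le2$, which handles the last two conditions. It also handles the second, because $\nabla\mathcal G$ is compact on $L^2$ by Rellich's theorem and the identity $\|\nabla\mathcal Gf\|^2=\lambda\int f^*\mathcal Gf$.

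If the best constant in the first condition did not tend to zero, there would be functions with $\|w\|=1$ and $\|w\|_v$ bounded along a sequence $v\to\infty$. A subsequence would converge in $L^2$ to a function of norm one. By Fatou's lemma this limit satisfies $w\nabla\varphi=0$, which is impossible.

*For a bar with contacts on its end faces, $\eta^2\le c/v$.* Here $\Omega=(0,L)\times\Sigma$ and $\varphi=x_1/L$, so only the second condition needs comment. Expansion in sines of $x_1$ and Neumann eigenfunctions of $\Sigma$ gives $\|\partial_1\nabla\mathcal Gf\|\le\lambda\|f\|$. Hence $\int_\Sigma|\nabla\mathcal Gf|^2\le c\|f\|^2$ on each cross-section, while $\int_0^L\beta^2dx_1\le c/v$.

We now turn to the stationary states, meaning weak solutions with nonnegative $n,p\in H^1\cap L^\infty$. The trap equation gives

$$u_j=N_j\frac{e_{nj}+B_{pj}p}{a_j+b_j}\in[0,N_j],\qquad a_j=e_{nj}+B_{nj}n,\qquad b_j=e_{pj}+B_{pj}p.\tag{11}$$

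*The stationary densities have an upper bound independent of the bias.* To prove this we add the electron and hole estimates, as Gajewski and Gröger did for the transient problem [12]. Level-set and truncation methods for stationary states with generation are also used in Ref. [13].

Let $k\ge k_0$, where $k_0$ exceeds all the contact densities, and put $P(t)=(t^2-k^2)_+/2$. Test (1) with $(n-k)_+/D_n$ and (2) with $(p-k)_+/D_p$. Since $n\nabla(n-k)_+=\nabla P(n)$ and $P(n)\in H$, Poisson's equation eliminates the field:

$$\|\nabla(n-k)_+\|^2+\|\nabla(p-k)_+\|^2=\int\Big\{\lambda\rho\,[P(n)-P(p)]+\frac{U_n}{D_n}(n-k)_++\frac{U_p}{D_p}(p-k)_+\Big\}.\tag{12}$$

Write $y=\max(n,p)$, $y'=\min(n,p)$, $M=\|y\|_\infty$ and $N_*=\sup(|N_d|+\sum_jN_j)$. The integrand vanishes unless $y>k$. Because $0\le P(y)-P(y')\le M(y-y')$, its first term is at most

$$\lambda[P(y)-P(y')]\,(N_*-y+y')\le\lambda MN_*^2/4.$$

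Where $np\ge n_i^2$, we have $U_n,U_p\le c$, so the integrand is at most $cM$. Where $np<n_i^2$, we have $y'<n_i$. For $k_0\ge N_*+n_i$ the integrand there is at most

$$(y-k)\big[c(1+y)-\tfrac12\lambda y\,(y-N_*-n_i)\big],$$

which is nonpositive once $k_0$ is fixed large enough. Therefore $\|\nabla(y-k)_+\|^2\le cMA_k$. By (7), $M\le k_0+c\sqrt M$, so $M\le M_0$ with $M_0$ independent of $v$.

The same bound shows that stationary states exist. Given $n,p\in L^2$, let $\tilde n,\tilde p$ be their truncations to $[0,M_0+1]$, and compute $u_j$, $\psi$, $U_n$ and $U_p$ from these. The stationary forms of (1) and (2) are then linear, uniformly elliptic equations for new functions $ne^{-\psi}$ and $pe^{\psi}$. By (8), the resulting map is continuous on $L^2\times L^2$ and its range is bounded in $H^1\times H^1$. Schauder's theorem gives a fixed point.

This fixed point is nonnegative. To see it, test with the negative parts of $ne^{-\psi}$ and $pe^{\psi}$, and note that $U_n\ge0$ where $\tilde n=0$, and likewise for holes. Testing with $(\tilde n-k)_+$ and $(\tilde p-k)_+$ gives (12) for the truncated densities. They are therefore at most $M_0$, and the truncation is inactive.

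Fix any stationary state, and write $\overline\psi=v\varphi+\overline\chi$, with $\overline\chi=\mathcal G\overline\rho$. The electron transport operator corresponds to the bilinear form

$$\mathcal A(w,z)=\int(\nabla w-w\nabla\overline\psi)\cdot\nabla z,$$

which is bounded on $H$ for each $v$, by (8). We test it with a weight that decreases along the drift, a familiar device for large-drift operators [14]. Using

$$2\,\mathrm{Re}\,\{w\nabla[(2-\varphi)w^*]\}=\nabla[(2-\varphi)|w|^2]-|w|^2\nabla\varphi,$$

we obtain, first for bounded $w\in H$ and then by density,

$$\begin{aligned}
\mathrm{Re}\,\mathcal A\big(w,(2-\varphi)w^*\big)={}&\int(2-\varphi)|\nabla w|^2+\frac v2\|w\nabla\varphi\|^2\\
&+\frac12\int|w|^2\big[\nabla\overline\chi\cdot\nabla\varphi-\lambda(2-\varphi)\overline\rho\big]\ \ge\ \frac14\|w\|_v^2.
\end{aligned}\tag{13}$$

The inequality holds for large $v$, which we assume from now on. Indeed, $\overline\rho$ is uniformly bounded, so (8) and (10) bound the last integral by $c(v^{-1/2}+\eta^2)\|w\|_v^2$. Multiplication and division by $2-\varphi$ are uniformly bounded in the norm $\|\cdot\|_v$.

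Each statement for electrons has a counterpart for holes. It is obtained by exchanging the contacts and replacing $(n,\varphi,\psi,\rho)$ with $(p,1-\varphi,v+\delta v-\psi,-\rho)$.

To find the stationary profile, write

$$\overline n=n_0+m,\qquad n_0=n_c+(n_a-n_c)\frac{e^{v\varphi}-1}{e^v-1},\qquad m\in H.\tag{14}$$

Then $|n_0-n_c|\le ce^{-v(1-\varphi)}\le c\beta$. Also, $\nabla n_0-vn_0\nabla\varphi$ is a constant multiple of $\nabla\varphi$. Equation (1) thus becomes

$$\mathcal A(m,z)=\int\Big(\frac{\overline U_n}{D_n}+\lambda n_c\overline\rho\Big)z+\int(n_0-n_c)\nabla\overline\chi\cdot\nabla z.\tag{15}$$

By (10), the right side is at most $c\eta\|z\|_v$. Taking $z=(2-\varphi)m$, and treating the holes likewise, we find

$$\|m\|_v\le c\eta,\qquad \int\big(|\overline n-n_c|+|\overline p-p_a|\big)\le c\eta^2.\tag{16}$$

Each species therefore fills the sample at the density of the contact that injects it. The corresponding dielectric relaxation rates are

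$$\nu_n=\lambda D_nn_c=\frac{q\mu_nn_c}{\epsilon},\qquad \nu_p=\lambda D_pp_a=\frac{q\mu_pp_a}{\epsilon}.$$

To calculate the fluctuations, we take square-integrable sources and a signal proportional to $e^{st}$, with $\mathrm{Re}\,s\ge0$. Linearizing the trap equation gives

$$\delta u_j=\frac{\gamma_{nj}-\gamma_{pj}-B_{nj}\overline u_j\,\delta n+B_{pj}(N_j-\overline u_j)\,\delta p}{s+\overline a_j+\overline b_j}.\tag{17}$$

The potential fluctuation is $\delta\psi=\mathcal G\delta\rho+\varphi\,\delta v$, and $\delta n\in H$ satisfies

$$s\int\delta n\,z+D_n\mathcal A(\delta n,z)=\int(\delta U_n+\nu_n\delta\rho)z+D_n\int(\overline n-n_c)\nabla\delta\psi\cdot\nabla z.\tag{18}$$

Let $Z=|\delta v|+\sum_\alpha\|\gamma_\alpha\|$ and $X=Z+\|\delta n\|+\|\delta p\|$. The denominator in (17) is bounded away from zero, so $\|\delta\rho\|$, $\|\delta U_n\|$ and $\|\nabla\delta\psi\|$ are at most $cX$. By (8), (10) and (16), both $\|\beta\nabla\delta\psi\|$ and $\|m\nabla\delta\psi\|$ are at most $c\eta X$. The right side of (18) is therefore bounded by $c\eta X\|z\|_v$.

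Choose $z=(2-\varphi)\delta n^*$. The term containing $s$ has nonnegative real part, so (13) gives $\|\delta n\|_v\le c\eta X$. The same holds for $\delta p$. Hence $X\le Z+c\eta^2X$, so $X\le2Z$ for large $v$, and

$$\|\nabla\delta n\|+\|\nabla\delta p\|\le c\eta Z,\qquad \|\delta n\|+\|\delta p\|\le c\eta^2Z.\tag{19}$$

For $Z=0$, this calculation shows that the coupled problem, with its weighted test functions, is coercive on $H\times H$. By the Lax–Milgram theorem the response exists and is unique whenever $\mathrm{Re}\,s\ge0$. In particular, there are no growing or undamped modes at high bias.

Equation (6) does not yet give the limiting current, because it multiplies the small quantity $\delta n$ by the large field. We remove this product with the functions

$$\theta(t)=\frac{e^{-vt}-e^{-v}}{1-e^{-v}},\qquad h_n=1-\varphi-\theta(\varphi),\qquad h_p=\varphi-\theta(1-\varphi).\tag{20}$$

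Both $h_n$ and $h_p$ belong to $H$. They differ from $1-\varphi$ and $\varphi$, respectively, by at most $\beta$.

Write $\theta$ for $\theta(\varphi)$, put $\chi=\psi-v\varphi$, and insert $\nabla\varphi=-\nabla h_n-\nabla\theta$ in the electron current $I_n=q\int F_n\cdot\nabla\varphi$. The continuity equation, the harmonicity of $\varphi$ and Poisson's equation give, in turn,

$$-\int F_n\cdot\nabla h_n=\int h_n(U_n-\partial_tn),$$

$$\int(\nabla n-vn\nabla\varphi)\cdot\nabla\theta=\frac{-v}{1-e^{-v}}\int\nabla(ne^{-v\varphi})\cdot\nabla\varphi=\frac{Cv}{\epsilon}\,\frac{n_c-n_ae^{-v}}{1-e^{-v}},$$

$$-\int\nabla\chi\cdot\nabla\theta=\int\nabla\chi\cdot\nabla(\varphi+h_n)=\frac C\epsilon\,\delta v+\lambda\int\rho h_n.$$

Together they yield the exact identity

$$\begin{aligned}
I_n={}&\frac{q\mu_nCV}{\epsilon}\,\frac{n_c-n_ae^{-v}}{1-e^{-v}}+\nu_nC\,\delta V+q\int h_n(U_n+\nu_n\rho-\partial_tn)\\
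&-qD_n\int(n-n_c)\nabla\chi\cdot\nabla\theta.
\end{aligned}\tag{21}$$

The first term grows with the bias but does not fluctuate. To estimate the last term, note that $\varphi|\nabla\theta|\le c\beta|\nabla\varphi|$. For $w\in H$ and any vector field $E\in L^2$, Hardy's inequality and (14) give

$$\Big|\int wE\cdot\nabla\theta\Big|\le c\|\nabla w\|\,\|\beta E\|,\qquad \Big|\int(n_0-n_c)E\cdot\nabla\theta\Big|\le cve^{-v}\|E\|.\tag{22}$$

The stationary value of the last term in (21) is thus $O(\eta^2)$, and the mean current is $\overline I=(\nu_n+\nu_p)CV+O(1)$.

The fluctuation of that term contains the three products $\delta n\nabla\overline\chi$, $m\nabla\delta\psi$ and $(n_0-n_c)\nabla\delta\psi$. By (10), (16), (19) and (22), each contributes $O(\eta^2Z)$. The term $\partial_tn$ contributes $O(|s|\eta^2Z)$. Adding the holes and setting $s=i\omega$, we obtain

$$\begin{aligned}
\delta I={}&(\nu_n+\nu_p+i\omega)C\,\delta V\\
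&+q\int\big[h_n(\delta U_n+\nu_n\delta\rho)+h_p(\delta U_p-\nu_p\delta\rho)\big]+O(\xi Z),
\end{aligned}\tag{23}$$

where $\xi=(1+|\omega|)\eta^2$.

Since $\delta I$ is a bounded linear functional of the sources and the signal, it has the form $\delta I=Y\delta V+q\sum_\alpha\int K_\alpha\gamma_\alpha$, with $K_\alpha\in L^2$. Here $Y$ is the admittance. By (5), the one-sided spectrum at fixed voltage is

$$S_I(\omega)=2q^2\sum_\alpha\int\overline W_\alpha|K_\alpha|^2.$$

By (19), all terms containing $\delta n$ or $\delta p$ in (17) and (23) can be moved into the error. What remains of the rates is $\delta U_0=\gamma_0$, $\delta U_{nj}=\gamma_{nj}-\overline a_j\delta u_j$ and $\delta U_{pj}=\gamma_{pj}+\overline b_j\delta u_j$. Since the sources are arbitrary, $\|K_\alpha-\widetilde K_\alpha\|\le c\xi$, where

$$\begin{gathered}
\widetilde K_0=h_n+h_p,\qquad \widetilde K_{nj}=h_n+T_j,\qquad \widetilde K_{pj}=h_p-T_j,\\
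T_j=\frac{h_n(\nu_n-\overline a_j)+h_p(\overline b_j-\nu_p)}{\overline a_j+\overline b_j+i\omega}.
\end{gathered}\tag{24}$$

These functions are uniformly bounded, so replacing $K_\alpha$ with $\widetilde K_\alpha$ changes $S_I$ by at most $c(\xi+\xi^2)$. Moreover, $\overline W_\alpha|\widetilde K_\alpha|^2$ is a Lipschitz function of $(h_n,h_p,\overline n,\overline p)$, uniformly in position and frequency. By (10) and (16), replacing these arguments with $(1-\varphi,\varphi,n_c,p_a)$ changes its integral by at most $c\eta^2$.

With $\nu(x)=\nu_n(1-\varphi)-\nu_p\varphi$, the result of these replacements is

$$\boxed{\;S_I^{\rm sat}(\omega)=2q^2\int\Bigg\{W_0+\sum_j\frac{W_{nj}\big[(b_j+\nu)^2+\omega^2(1-\varphi)^2\big]+W_{pj}\big[(a_j-\nu)^2+\omega^2\varphi^2\big]}{(a_j+b_j)^2+\omega^2}\Bigg\}.\;}\tag{25}$$

In this formula $W_\alpha$, $a_j$ and $b_j$ are evaluated from (4), (5) and (11) at $n=n_c$ and $p=p_a$, so nothing in it depends on the bias.

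We have proved that *there are constants $v_0$ and $c$ such that, for every $v\ge v_0$, every stationary state and every frequency,*

$$\begin{gathered}
|S_I(\omega)-S_I^{\rm sat}(\omega)|\le c(\xi+\xi^2),\qquad |Y(\omega)-(\nu_n+\nu_p+i\omega)C|\le c\xi,\\
\xi=(1+|\omega|)\,\eta(v)^2.
\end{gathered}\tag{26}$$

Equations (25) and (26) are our main result. The spectrum converges uniformly on bounded frequency intervals in every geometry. In a bar the error is $O(1/V)$, whatever the three-dimensional distribution of dopants and traps. The voltage noise at fixed current, $S_V=S_I/|Y|^2$, also saturates:

$$S_V^{\rm sat}(\omega)=\frac{S_I^{\rm sat}(\omega)}{C^2[(\nu_n+\nu_p)^2+\omega^2]},\tag{27}$$

provided the denominator is nonzero.

To examine the physical content of the result, we note first that $N_d(x)$ does not appear in it. For given contacts and transition coefficients, a uniform resistor and a structure of the same shape containing several $p$–$n$ junctions have the same plateau if they contain the same traps. The fixed doping affects only how the plateau is approached.

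In a unipolar sample the hole densities, the hole coefficients and the band-to-band rates vanish. Equations (25) and (27) then reduce to

$$S_I^{\rm sat}=(\nu_n^2+\omega^2)S_Q,\qquad S_V^{\rm sat}=\frac{S_Q}{C^2},\qquad S_Q=4q^2\sum_j\int\frac{(1-\varphi)^2g_{nj}}{a_j^2+\omega^2}.\tag{28}$$

The quantity $S_Q$ is the spectrum of the charge that independent, unscreened traps induce on the cathode. This gives a simple interpretation of saturation. Carriers cross the sample too fast to screen a trapped charge, which acts on the current only by changing the field at the injecting contact. That change does not depend on the bias.

For a uniform bar of cross-section $A$ with one level, (28) gives $S_I^{\rm sat}(0)=\tfrac43q^2ALg_{n1}(\nu_n/a_1)^2$. This is the saturation value of Ref. [3], whose time constants are $\tau_t=1/a_1$ and $\tau_n=1/(B_{n1}\overline u_1)$. The factor $1/3$ found there is the volume average of $(1-\varphi)^2$.

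A second check is the case $n_c=p_a=0$, with no band-to-band transitions and one uniform level having $e_{n1}=e_{p1}$. For a bar, (25) then passes from one half of full shot noise at low frequency to two thirds at high frequency. These are the classical values for generation in a depleted layer [7].

The plateau can depend strongly on polarity, even in a sample that obeys Ohm's law exactly. Take a uniform unipolar resistor between concentric hemispherical contacts of radii $R_1<R_2$, with equal contact densities. Direct integration gives

$$\int(1-\varphi)^2=\frac{2\pi}{3}R_c^2\,(R_2-R_1),$$

where $R_c$ is the radius of the cathode. Reversing the bias therefore changes the saturated spectrum by the factor $(R_2/R_1)^2$ at every frequency. The elementary theory, being quadratic in the current, has no such asymmetry.

For uniform unipolar resistors of any shape we can also bound the noise at finite bias. Suppose that $n_a=n_c>0$ equals the neutral bulk density, so that $\overline n=n_c$ and $\overline\chi=0$. For any $v>0$, let $h\in H$ solve

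$$\begin{gathered}
\mathcal A(w,h)+\kappa^2\int wh=v\int w|\nabla\varphi|^2\qquad(w\in H),\\
\kappa^2=\frac{\nu_n+i\omega}{D_n}\Big[1+\sum_j\frac{B_{nj}\overline u_j}{a_j+i\omega}\Big].
\end{gathered}\tag{29}$$

With $w=e^{v\varphi}z$, the left side becomes $\int e^{v\varphi}(\nabla z\cdot\nabla h+\kappa^2zh)$. Since $\mathrm{Re}\,\kappa^2>0$, the solution exists and is unique. At fixed voltage, (6) gives $\delta I=qD_nv\int\delta n\,|\nabla\varphi|^2$. Taking $w=\delta n$ in (29) and $z=h$ in (18), we find the exact kernels $K_{nj}=(\nu_n+i\omega)h/(a_j+i\omega)$.

The function $h_n$ solves (29) with $\kappa=0$, and we compare it with $h$ by the usual proof of Kato's inequality. Put $y=(|h|^2+t^2)^{1/2}$ with $t>0$, and choose $w=e^{v\varphi}zh^*/y$, where $z\in H$ is bounded and nonnegative. Taking real parts and using $|\nabla y|\le|\nabla h|$, we get

$$\int e^{v\varphi}\nabla y\cdot\nabla z\le v\int e^{v\varphi}z|\nabla\varphi|^2=\int e^{v\varphi}\nabla h_n\cdot\nabla z.$$

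By truncation we may take $z=(y-t-h_n)_+$, which must then vanish. Letting $t\downarrow0$ gives $|h|\le h_n<1-\varphi$. Hence, at every bias and frequency,

$$\frac{S_I(\omega)}{S_I^{\rm sat}(\omega)}=\frac{\int|h|^2}{\int(1-\varphi)^2}\le\frac{\int h_n^2}{\int(1-\varphi)^2}<1.\tag{30}$$

For a bar, the last quotient equals $1-9/(2v)+O(v^{-2})$. The order $1/V$ obtained from (26) therefore cannot be improved.

We close with the range of validity. The constant $v_0$ has not been optimized. On physical grounds, the plateau requires transit times shorter than the dielectric relaxation and capture times, which favours thin or highly resistive samples. Velocity saturation, impact ionization and finite contact recombination velocities lie outside the model. Diffusion noise adds an independent contribution, which becomes shot noise at high bias [8,9] and must be subtracted in a measurement. In bipolar samples, quasineutral sweep-out [6] may flatten the noise at a lower bias, so we do not identify (25) with the numerical values of Ref. [4]. Within the model (1)–(5), saturation holds for every geometry, doping profile and set of traps, and its level is given by (25).
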